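\documentclass{article}
\usepackage{amsmath}
\newcommand{\ten}{{\bf 10}}
\begin{document}

\begin{center}
{\bf THE $\mu$ TERM, A TWO-LOOP GLUINO MASS\\ AND A SINGLE-WALL AXION IN SO(10)}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a renormalizable SO(10) model of gauge mediation in which one sector breaks both supersymmetry (SUSY) and a Peccei-Quinn ({\bf PQ}) symmetry. Messenger loops give the axion multiplet a calculable $F$-term. It generates $\mu$ and $B$ at the order of the wino mass, and a gluino mass $M_3=(\alpha_3/2\pi)B$ at the messenger scale. The gluino is therefore a loop factor lighter than the other Standard Model superpartners. No D-term is needed, and the axion has domain wall number one. A 125 GeV Higgs is obtained with $\tan\beta\simeq3$, stops near 500 TeV and a gluino of $3-4$ TeV, which decays to the gravitino in about $10^{-3}$ s. The electroweak scale is tuned, as in split SUSY. We also show that the one-loop gluino mass used in the earlier SO(10) model with a light gluino vanishes.
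\end{abstract}

The Higgs potential of the minimal supersymmetric standard model (MSSM) contains the supersymmetric mass $\mu$, the soft masses $m^2_{H_u}$ and $m^2_{H_d}$, and the term $B\mu H_uH_d+h.c.$ For superpartners well above $M_Z$, the vacuum conditions are
\begin{equation}\label{ewsb}
|\mu|^2+m^2_{H_d}=|B\mu|\tan\beta,\qquad
|\mu|^2+m^2_{H_u}=|B\mu|\cot\beta .
\end{equation}
The $\mu$ problem is to explain why $\mu$ is comparable to the soft masses. In gauge mediation these are a loop factor below $\Lambda=F_X/X$, where $X$ is the SUSY breaking field. A direct coupling of the Higgs fields to $X$ usually gives $B\sim\Lambda$, which is too large.

Mafi and Raby \cite{Mafi,MR}, building on Refs.~\cite{Raby}, treated this problem in an SO(10) model where $X$ also breaks a {\bf PQ} symmetry. Their gluino, at $25-35$ GeV, is the lightest MSSM superpartner, and their Higgs has mass $86-91$ GeV. Both values are now excluded. The model needs an additional D-term. Its $\mu=\lambda_KF_X/M_P$ reaches 100 GeV, for the quoted $F_X=10^{17}$ GeV$^2$, only if $\lambda_K\sim2\times10^3$.

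Raising $\Lambda$ does not restore their mechanism. Let ${\cal M}_T$ be the mass matrix of the heavy color triplets. At one loop and first order in the $F$-terms \cite{GR,CFS},
\begin{equation}\label{det}
M_3=\frac{\alpha_3}{4\pi}\,D\ln\det{\cal M}_T,\qquad D\equiv\sum_iF_i\,\partial_i .
\end{equation}
Suppose that $X$ alone breaks {\bf PQ}. The determinant is then a polynomial in $X$ with definite charge, so it is proportional to $X^j$ for an integer $j\ge0$. Hence $M_3=j\alpha_3\Lambda/4\pi$, which cannot be adjusted continuously. The spinor messengers of Refs.~\cite{Mafi,MR} have a triangular mass matrix with $X$ off the diagonal, so $j=0$. The term $M_3\propto\Lambda X^2/M_G^2$ in Eqs.~(10) and (11) of Ref.~\cite{MR} is therefore absent. Moreover, as shown below, the domain wall number of such a model is $3+j$.

In this paper we remove these difficulties with a second {\bf PQ} breaking field $P$, chosen so that $\det{\cal M}_T\propto P^2$. We show that, at the messenger scale and to leading order,
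\begin{equation}\label{main}
B=\frac{F_P}{P}=-\gamma\Lambda,\qquad
\mu\propto B^*,\qquad
M_3=\frac{\alpha_3}{2\pi}B,\qquad N_{DW}=1,
\end{equation}
where $\gamma$ is an explicit one-loop factor. The squarks get unsuppressed masses from the same triplets.

The closest earlier work is that of Jeong and Yamaguchi \cite{JY}, from whom we take the idea of obtaining $\mu$ and $B$ from a loop-induced axion $F$-term. They treat SUSY breaking as a background, and their gluino is the heaviest gaugino. They reach $N_{DW}=1$ in a variant where $\mu$ comes from a Planck-suppressed operator. Our tree level SUSY breaking sector is that of Refs.~\cite{CDFU,HL}, where the gluino mass arises at one loop. Doublet-only messengers \cite{Raby,ESY}, the use of extra quarks to reduce $N_{DW}$ \cite{GW}, and gauge mediation with all gauginos loop suppressed \cite{CCK} are also known. To our knowledge, the relation between $M_3$ and $B$ in Eq.~(\ref{main}), and a unified model realizing all of Eq.~(\ref{main}) with the observed Higgs mass, are new.

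We take a canonical K\"ahler potential and $W=W_1+W_2+W_3+W_4$, where
\begin{align}
W_1&={\bf16}_3\ten_H{\bf16}_3,\nonumber\\
W_2&=\ten_HA(\lambda_a\ten_A+\lambda_b\ten_B)
 +\tfrac12\lambda X\ten_A^2+yP\,\ten_B\ten_C,\nonumber\\
W_3&=\kappa S(P\bar P-v^2)+mXP+\bar mY\bar P
 +\tfrac12k(Y-cP)\xi^2+M_\xi\xi\xi',\nonumber\\
W_4&=N\left(\tfrac12\lambda_H\ten_H^2+M_N\bar P+hPn\right).
\end{align}
Here $A$ is an adjoint, and $X,Y,P,\bar P,S,N,n,\xi,\xi'$ are singlets. The parameters are real and positive, with $m,\bar m\ll v$. The charges are
\begin{center}\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccccccccccccc}
&${\bf16}_i$&$\ten_H$&$\ten_{A,B}$&$\ten_C$&$A$&$X$&$Y$&$P$&$\bar P$&$S$&$N$&$n$&$\xi$&$\xi'$\\ \hline
{\bf PQ}&$-\frac12$&1&$-1$&3&0&2&$-2$&$-2$&2&0&$-2$&4&1&$-1$\\
R&1&0&0&2&2&2&2&0&0&2&2&0&0&2
\end{tabular}
\end{center}
{\bf PQ} forbids a bare $\mu$ term, and R forbids $P\ten_H^2$. The only explicit breaking of R is $c$, which induces no other superpotential term in perturbation theory.\footnote{For $m=\bar m=c=0$ there are two more U(1) symmetries. One acts on $(X,\ten_{A,B},\ten_C,A)$ with charges $(2,-1,1,1)$, the other on $(Y,\xi,\xi')$ with charges $(2,-1,1)$. Small $m$ and $\bar m$ are thus technically natural. Apart from light family Yukawa couplings, the only renormalizable invariants omitted are $X\ten_A\ten_B$ and $X\ten_B^2$. They leave the field dependence of the messenger determinants unchanged, and we drop them to obtain closed formulas.}

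$W_1$ gives the third family its masses. As in Appendix B of Ref.~\cite{MR}, the bottom Yukawa coupling is reduced by mixing $H_d$ with a heavy spinor pair. That pair is vector-like under {\bf PQ}, and we absorb the mixing angle into $\lambda_H$.

$W_2$ splits doublets from triplets through the Dimopoulos-Wilczek vev $\langle A\rangle=(B-L)M_G$ \cite{DW}, which we take as given. The doublets of $\ten_H$ stay light. Those of $\ten_A$ have mass $\lambda_DX$, and those of $\ten_{B,C}$ have mass $yP$. The triplets of $\ten_H$ pair at $M_G$ with those of $\lambda_a\ten_A+\lambda_b\ten_B$. The orthogonal combination and $\ten_C$ are left with
\begin{equation}\label{MT}
{\cal M}_T=\begin{pmatrix}\lambda_TX&y_TP\\ y_TP&0\end{pmatrix},
\qquad \det{\cal M}_T=-y_T^2P^2 .
\end{equation}
At $M_G$ we have $\lambda_D=\lambda$, $\lambda_T=\lambda\cos^2\theta$ and $y_T=y\sin\theta$, with $\tan\theta=\lambda_a/\lambda_b$. The triplet masses are
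\begin{equation}
m_\pm=y_T|P|\,e^{\pm\chi},\qquad
\sinh\chi=\frac{\lambda_T|X|}{2y_T|P|},\qquad \tau\equiv\tanh\chi .
\end{equation}
We call $M=\lambda_D|X|$ the messenger scale and take all these masses to be near it.

$W_3$ breaks SUSY and {\bf PQ}. Set the charged fields and $\xi,\xi'$ to zero. The $F$-terms of $S$, $X$ and $Y$ give
\begin{equation}
V=\kappa^2|P\bar P-v^2|^2+m^2|P|^2+\bar m^2|\bar P|^2 .
\end{equation}
Up to a {\bf PQ} rotation, the minimum has $P\bar P=v^2-m\bar m/\kappa^2$ and $mP=\bar m\bar P\equiv F>0$, so that $F_X=F_Y=-F$. All remaining $F$-terms vanish precisely when
\begin{equation}\label{vac}
N=0,\qquad hPn=-M_N\bar P,\qquad \kappa S\bar P=-mX,\qquad X=Y .
\end{equation}
The only flat singlet directions are the axion and the complex direction $X=Y$. The saxion and axino have masses of order $m$ \cite{HL}. The fields $\xi,\xi'$ and the messengers are stable for $kF<M_\xi^2$ and $|\Lambda|\ll m_-,M$.

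The direction $X=Y$ is lifted by the one-loop K\"ahler potential
$K_1=-{\rm Tr}\,{\cal M}^\dagger{\cal M}\ln({\cal M}^\dagger{\cal M}/Q^2)/32\pi^2$ \cite{GRU}.
Both ${\cal M}_T$ and the $(\xi,\xi')$ mass matrix have the form $\left(\begin{smallmatrix}x&p\\p&0\end{smallmatrix}\right)$. For such a matrix put $z=|x|^2=4|p|^2\sinh^2\chi$, so that $z\partial_z=\frac12\tau\partial_\chi$. Then
\begin{align}
G&\equiv\sum_\pm m_\pm^2\ln m_\pm^2
 =2|p|^2\cosh2\chi\,\ln|p|^2+4|p|^2\chi\sinh2\chi,\nonumber\\
\partial_zG&=\ln|p|^2+1+2\chi\coth2\chi .
\end{align}
It follows that $\partial_x\partial_{\bar x}G=\partial_z(z\partial_zG)=\ln|p|^2+U(\chi)$, where
\begin{align}
U&=\frac{3+\tau^2}{2}+\frac{\chi(1+4\tau^2-\tau^4)}{2\tau}
 =2+\frac{2z}{3|p|^2}+O(z^2),\\
u&\equiv z\partial_zU=\frac{1+6\tau^2-3\tau^4}{4}
 -\frac{\chi(1-\tau^2)^2(1-3\tau^2)}{4\tau}.
\end{align}
Since $\chi(1-\tau^2)\le\tau$, the subtracted term is at most $1/4$, and $u>0$ for $\chi>0$.

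The trace contains four doublet components of mass $\lambda_DX$, six copies of ${\cal M}_T$, and one $(\xi,\xi')$ matrix with $\sinh\chi_\xi=k|Y-cP|/2M_\xi$. The other singlet loops contribute only $O(m^4/16\pi^2)$. Along the flat direction, up to a constant,
\begin{equation}\label{V1}
V_1=-F^2(K_{1,X\bar X}+K_{1,Y\bar Y})
=\frac{F^2}{32\pi^2}\left[4\lambda_D^2\ln|X|^2+6\lambda_T^2U(\chi)+k^2U(\chi_\xi)\right].
\end{equation}
Acting with $X\partial_X$ on the two messenger terms gives $\gamma F^2$, where
\begin{equation}\label{gamma}
\gamma\equiv-X\partial_XK_{1,X\bar X}=\frac{2\lambda_D^2+3\lambda_T^2u(\chi)}{16\pi^2}>0 .
\end{equation}
Near $Y=cP$ the last term of Eq.~(\ref{V1}) is a constant plus $m_Y^2|Y-cP|^2$, with $m_Y^2=k^4F^2/48\pi^2M_\xi^2$. The two forces balance at
\begin{equation}
X=Y\simeq cP(1-\delta),\qquad
\delta=\frac{\gamma\Lambda^2}{m_Y^2}=\frac{48\pi^2\gamma M_\xi^2}{k^4X^2}.
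\end{equation}
The second derivatives of the messenger terms are $O(\gamma\Lambda^2)=O(\delta\,m_Y^2)$. Hence for $\delta\ll1$, $\chi_\xi\ll1$ and $m_Y^2\ll m^2$ this is a local minimum, strict apart from the axion.\footnote{States of lower energy exist near $X=0$, where the messengers condense. They lie a distance $O(X)$ away and $O(F^2)$ lower. Scaling then gives the estimate $(X/\Lambda)^2$ for the bounce action, or $4\times10^5$ in the example below.}

The same loops give $P$ an $F$-term. Keep the auxiliary fields in the Lagrangian,
${\cal L}=K_{i\bar j}F_iF_j^*+(W_iF_i+h.c.)$. Once the messengers are integrated out, $X$ appears in $W$ only through $mXP$. Varying $X$ and $F_X$ gives
\begin{equation}
mF_P=-K_{Xi\bar j}F_iF_j^*,\qquad mP=-K_{X\bar j}F_j^* .
\end{equation}
The $X$-dependent part of $K_1$ involves only $X$ and $P$, and $F_P$ vanishes at tree level. At leading order the ratio of the two equations is therefore
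\begin{equation}\label{phi}
\phi\equiv\frac{F_P}{P}=F_X\,\partial_X\ln K_{X\bar X}=-\gamma\Lambda .
\end{equation}
The $\xi$ sector has dropped out. Any stabilizing sector that couples to $Y$ and not to $X$ gives the same result.

$W_4$ turns $\phi$ into the $\mu$ term. Varying $S$ gives $F_{\bar P}=-\phi\bar P$. Varying $N$ gives $M_NF_{\bar P}+h(nF_P+PF_n)=0$, which by Eq.~(\ref{vac}) means $F_n=-2\phi n$. Varying $F_n$ gives $hNP=-F_n^*$, and varying $n$ gives $F_N=-\phi N$. Since $\mu=\lambda_HN$ and $B\mu=-\lambda_HF_N$,
\begin{equation}\label{mu}
\mu=\frac{2\lambda_Hn^*}{hP}\,\phi^*,\qquad B=\phi .
\end{equation}
This is the Giudice-Masiero mechanism \cite{GM} driven by the axion multiplet. Both $\mu$ and $B$ are of one-loop order, and neither involves $M_P$ or $M_G$.

No $B\mu$ of order $\Lambda^2/16\pi^2$ arises. It would need a term of $K_1$ that depends both on $H_uH_d$ and on $X$ or $Y$. But for $m,\bar m\to0$ the mass matrix below $M_G$ is block diagonal, and the block containing the Higgs fields contains neither $X$ nor $Y$. Two-loop terms are of the same loop order as the $B\mu$ in Eq.~(\ref{mu}). They carry an extra factor $h^2$ or $\lambda_H^2$, as do the singlet contributions to $m^2_{H_{u,d}}$. We make them negligible by scaling $h$, $\lambda_H$ and $M_N$ down together, which leaves Eq.~(\ref{mu}) unchanged.

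The {\bf PQ} symmetry has a color anomaly, so its Goldstone boson is a QCD axion. The anomaly is the sum of the charges of all triplets and antitriplets. Invariance of the Yukawa couplings fixes the light quark contribution to be $-3(q_{H_u}+q_{H_d})=-6$. The heavy triplets contribute minus the charge of $\det{\cal M}_T$. The gauge invariant vevs have even charges, and $X$ has charge 2, so a rotation by $\pi$ is the first to restore the vacuum. Thus
\begin{equation}
N_{DW}=\tfrac12\left|6+q(\det{\cal M}_T)\right| .
\end{equation}
For $\det{\cal M}_T\propto X^j$ this is $3+j$, as stated above. For Eq.~(\ref{MT}) it is $\frac12|6-4|=1$, and there are no stable axion walls. The decay constant is given by
$f_a^2=2(|P|^2+|\bar P|^2+|X|^2+|Y|^2+4|n|^2)$.

The other boundary conditions follow by analytic continuation into superspace \cite{GR,AGLR}. We use $M_a=D\ln\alpha_a$, $A_i=D\ln Z_i$ and $m_i^2=-D\bar D\ln Z_i$, with
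\begin{equation}
\ln Z_i=-\sum_aC_a^i\Big(\frac{\alpha_a}{4\pi}\Big)^2\sum_rn_a^r\ln^2\frac{m_r^2}{M^2}.
\end{equation}
Here $C_a^i$ are the Casimirs in GUT normalization. For $a=1,2,3$, the indices $n_a^r$ are $(\frac35,1,0)$ for a doublet pair and $(\frac25,0,1)$ for a triplet pair. The $X$-dependent part of the triplet sum is $8\chi^2$, and $X\partial_X\chi=\tau/2$. Define $m_0=\alpha_2(M)\Lambda/4\pi$ and choose the overall phase of the soft terms so that $m_0>0$. Dropping relative corrections of order $\gamma$, we find at $M$
\begin{gather}
M_1=\frac{3\alpha_1}{5\alpha_2}m_0,\qquad M_2=m_0,\qquad
m_i^2=2m_0^2\sum_aC_a^i\frac{\alpha_a^2}{\alpha_2^2}s_a,\label{soft}\\
s_3=2\tau^2+2\chi\tau(1-\tau^2),\qquad s_2=1,\qquad s_1=\frac{3+2s_3}{5}.\nonumber
\end{gather}
For $\chi\sim1$, $s_3$ is of order one. The resulting squark masses replace the D-term of Refs.~\cite{Mafi,MR}. Each quark superfield also gets
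$A_q(M)=-\frac{32}{3}\chi\tau(\alpha_3/4\pi)^2\Lambda$; the hypercharge analogue is negligible.

For the gluino we use the relation between the physical and holomorphic couplings \cite{AGLR,HS}. At a fixed scale below $M$,
\begin{equation}
\frac{2\pi}{\alpha_3}+3\ln\alpha_3+\frac12\sum_q\ln Z_q
={\rm const}-\ln|\det{\cal M}_T| ,
\end{equation}
where $q$ runs over the twelve MSSM triplets and antitriplets. Apply $D$ and use $D\ln|\det{\cal M}_T|=\phi$. Including also the renormalization of $B$,
\begin{equation}\label{M3}
M_3=\frac{\alpha_3}{4\pi}\,\frac{2\phi+\sum_qA_q}{1-3\alpha_3/2\pi},
\qquad B=\phi+A_{H_u}+A_{H_d}.
\end{equation}
The leading terms complete the derivation of Eq.~(\ref{main}). The $A_q$ supply the logarithmically enhanced three-loop terms, which we retain.

We now run to the stop scale $M_S=(m_{Q_3}m_{U_3})^{1/2}$ with the one-loop MSSM equations \cite{Martin}, keeping only the top Yukawa coupling $Y_t$. Let $t=\ln(Q/M_S)$, $L=\ln(M/M_S)$, $b_a=(\frac{33}5,1,-3)$ and $c_a=(\frac{13}{15},3,\frac{16}3)$. The electroweak gaugino masses scale as $\alpha_a$ and contribute
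\begin{equation}\label{gauge}
\delta m_i^2=\sum_{a=1,2}\frac{2C_a^i}{b_a}\big[M_a^2\big]_{t=0}^{t=L},\qquad
\delta A_i=-\sum_{a=1,2}\frac{2C_a^i}{b_a}\big[M_a\big]_{t=0}^{t=L}.
\end{equation}
The equation $16\pi^2\,dY_t^2/dt=Y_t^2(12Y_t^2-2\sum_ac_ag_a^2)$ integrates to
\begin{equation}
\epsilon\equiv\frac12\Big[1-e^{-\frac{12}{16\pi^2}\int_0^LY_t^2dt}\Big]
=\frac{6Y_t^2(0)}{16\pi^2}\int_0^LE\,dt,\qquad
E=\prod_a\Big[\frac{\alpha_a(0)}{\alpha_a(t)}\Big]^{c_a/b_a}.
\end{equation}
The sum $\Sigma=m^2_{Q_3}+m^2_{U_3}+m^2_{H_u}$ obeys $16\pi^2\,d\Sigma/dt=12Y_t^2\Sigma$, up to gaugino and trilinear terms that change it by less than 2\% in our example. Therefore
$\Delta\equiv m^2_{H_d}-m^2_{H_u}=\epsilon\,\Sigma(M)$, while $m^2_{Q_3}$ and $m^2_{U_3}$ are lowered by $\Delta/3$ and $2\Delta/3$. Eq.~(\ref{ewsb}) has the solution
\begin{equation}\label{sol}
|\mu|^2=\frac{\Delta}{1-\cot^2\beta}-m^2_{H_d},\qquad
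|B|=\frac{|\mu|^2+m^2_{H_d}}{|\mu|\tan\beta}.
\end{equation}
The Higgs mass fixes $\beta$ through the quartic coupling,
$\lambda_h(M_S)=\frac18(g^2+g'^2)\cos^22\beta$. Eq.~(\ref{sol}) then fixes the two independent parameters $\gamma$ and $\lambda_Hn/hP$.

As an example take $M_S=500$ TeV, $L=10$ and $\sinh\chi=1$, so that $s_3=1.62$ and $u=0.85$. All numbers below are evaluations by hand of these formulas. For $m_h=125.1$ GeV and $m_t=172.4\pm0.7$ GeV, the Standard Model couplings at $10^5$ GeV are \cite{HZ}
\[
(g',g,g_3,y_t)=(0.3722,\,0.6164,\,0.8711,\,0.712),\qquad
\lambda_h=0.0499\pm0.0024 .
\]
Between this scale and $M_S$, the one-loop slopes are $d\ln y_t/dt\simeq-0.029$ and $d\lambda_h/dt\simeq-0.0067$. A 3.5 TeV gluino lowers $\alpha_3^{-1}(M_S)$ by 1.6 and $y_t$ by 1\%, and raises $\lambda_h$ by less than $10^{-3}$. Thus $y_t(M_S)=0.672$, $\lambda_h(M_S)=0.040\pm0.003$, and
\[
\alpha_a^{-1}(M_S)=(53.4,\,33.9,\,16.8),\qquad
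\alpha_a^{-1}(M)=(42.9,\,32.3,\,21.6).
\]
The matching condition reads $\lambda_h=0.064\cos^22\beta$, which is met by $\tan\beta=3$.

In units of $m_0$, Eq.~(\ref{soft}) gives $m_Q^2=11.2$, $m_U^2=10.1$ and $m_H^2=1.71$ at $M$, so $\Sigma(M)=23.0$. At $t=0,5,10$ we have $E=1,\,0.726,\,0.540$, and Simpson's rule gives $\int E\,dt=7.40$. With $Y_t^2(0)=0.502$ we get $\epsilon=0.141$. At $M_S$,
\begin{gather}
\Delta=3.24,\qquad m^2_{H_d}=1.85,\qquad m^2_{Q_3}=10.3,\qquad m^2_{U_3}=7.9,\nonumber\\
|\mu|=1.34,\qquad B=-0.91 .
\end{gather}
All sfermion squared masses are positive. Since $M_S=3.0\,m_0$, we have $m_0=167$ TeV and $\Lambda=6.8\times10^7$ GeV.

The trilinear terms start from $A_q(M)=-0.037$. Eq.~(\ref{gauge}) adds $-0.071$, $-0.007$, $-0.002$ and $-0.074$ for $Q$, $U$, $D$ and each Higgs. The resulting $A_t$ averages $-0.15$ over the running. The top Yukawa coupling therefore adds $2\epsilon\times0.15=0.04$, shared among $H_u$, $U_3$ and $Q_3$ in the ratio $3:2:1$. The totals are $A_{H_u}+A_{H_d}=-0.13$ and $\sum_qA_q=-0.86$. Eq.~(\ref{M3}) gives $\phi=-0.78$, that is $\gamma=1.9\times10^{-3}$, and $|M_3(M_S)|=1.97$ TeV.

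Below $M_S$ the gluino mass runs as $\alpha_3^{9/5}$ \cite{GRo}, and $\alpha_3^{-1}(m_{\tilde g})=12.8$. The pole mass is
\begin{equation}
m_{\tilde g}=|M_3(M_S)|\Big(\frac{16.8}{12.8}\Big)^{9/5}
\Big(1+\frac{3\alpha_3}{\pi}\Big)\simeq3.5\ {\rm TeV}.
\end{equation}
The other masses, in TeV, are
\begin{center}\small
\begin{tabular}{ccccccc}
bino&wino&higgsinos&sleptons&heavy Higgs&stops&other squarks\\ \hline
60&160&220&$155-230$&340&470, 535&$520-560$
\end{tabular}
\end{center}

The solution does not depend on the last digits. Because $\Delta$ is well above $m^2_{H_d}$, Eq.~(\ref{sol}) is solvable throughout $2.5\le\tan\beta\le3.5$. This covers $0.034\le\lambda_h\le0.046$, twice the input error. By comparison, stop mixing shifts $\lambda_h$ by less than $4\times10^{-4}$, and electroweak thresholds are of order $10^{-3}$. Across this range $m_{\tilde g}$ varies from 4.0 to 3.1 TeV. We estimate a further 20\% uncertainty from thresholds and two-loop running.\footnote{Messenger terms of order $F^3$ add to $2\gamma\simeq4\times10^{-3}$ a correction of order $(\tau\Lambda/m_-)^2\simeq4\times10^{-4}$, times a coefficient that is $1/6$ for a single messenger.}

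These values come from perturbative couplings. Eq.~(\ref{gamma}) is satisfied by $\lambda_D=\lambda_T=0.26$ at $M$; QCD running raises $\lambda_T$, so this is compatible with $\theta\ne0$. Then $X=4.3\times10^{10}$ GeV and $F=2.9\times10^{18}$ GeV$^2$. Choose
\[
c=1,\quad k=\kappa=0.7,\quad M_\xi=0.1X,\quad \bar m=2m,\quad |n|=P/4,\quad h=0.01 .
\]
Then $y_T=0.12$, and Eq.~(\ref{mu}) requires $\lambda_H=0.034$, the running of $\mu$ being negligible. The conditions for the vacuum hold, since $\delta=0.04$, $\chi_\xi=0.13$, $m_Y^2/m^2\simeq0.05$ and $kF/M_\xi^2=0.11$. Above $M$ we have $b_a=(\frac{46}5,4,-1)$, and the three gauge couplings agree to about 2\% at $4\times10^{15}$ GeV, where $\alpha^{-1}\simeq24$.

We turn to the experimental constraints. The gravitino has mass $\sqrt{2/3}\,F/M_P\simeq1$ GeV and is the lightest superpartner. The gluino decays into it and a gluon with
\begin{equation}
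\Gamma=\frac{m_{\tilde g}^5}{16\pi\,(2F^2)}\simeq(10^{-3}\ {\rm s})^{-1}.
\end{equation}
It is stable on detector scales and lies above the LHC limit of about 2.1 TeV on such gluinos \cite{CMS}. Its lifetime is far below the nucleosynthesis bound of about 100 s \cite{Arv}. The soft terms are flavor blind at $M$, and because $\gamma$ is real, $B$ and the gaugino masses have no relative CP phase. The axion has $f_a\simeq1.1\times10^{11}$ GeV and $m_a\simeq50\ \mu$eV. This is in the range where string simulations with $N_{DW}=1$ find that axions can be the dark matter \cite{Ben}.

The model has limitations. Eq.~(\ref{ewsb}) must be tuned to about $M_Z^2/2\mu^2\sim10^{-7}$. We explain why $\mu$ and $B$ are comparable to the soft masses, but not why $M_Z$ is far below them. As in Refs.~\cite{Mafi,MR}, we assume the {\bf PQ} symmetry and do not construct the sector that generates $\langle A\rangle$. Its thresholds must close the 2\% gap and make the heavy gauge bosons massive enough for the proton lifetime. We have not treated the light fermion masses or built a cosmological history. The latter needs a reheat temperature well below the heavy superpartner masses to avoid excess gravitinos.

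In conclusion, the single determinant $\det{\cal M}_T\propto P^2$ removes the one-loop gluino mass, reduces the domain wall number from three to one, and ties the two-loop gluino mass to $B$. The resulting SO(10) model generates $\mu$ and $B$ from renormalizable couplings, solves the strong CP problem, and needs no D-term. It accommodates the 125 GeV Higgs with a long-lived gluino of a few TeV as the only MSSM superpartner within collider reach.

\end{document}
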